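\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{hyperref}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Spherical wedge billiard: from the area of the Talbot carpet to islands of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a rigorous theory of regular motion in the spherical wedge billiard of Tyc and Cidlinsk\'y. As the wedge angle $\Phi$ tends to $\pi$, we find a scaling law for the islands of the Talbot-like carpet and prove that islands cover at least the fraction $3\ln2-\pi^2/8\approx0.8457$ of phase space. We then prove the conjecture that stable periodic orbits merge at the equatorial orbit for a dense set of angles: a merger occurs at every rational rotation number. Dense mergers occur at every other elliptic orbit as well. Whenever $\cos\Phi$ is transcendental, a single billiard contains an infinite hierarchy of islands around islands.
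\end{abstract}

\maketitle

In a billiard with mixed dynamics, islands of regular motion are scattered among irregular trajectories, and each island is expected to carry chains of smaller ones~\cite{Meiss}. The birth of such chains and their accumulation at elliptic orbits are established for generic area-preserving maps~\cite{Meyer,Zehnder}. Generic results, however, do not decide what happens in a given system, and they do not say how much of its phase space the islands occupy.

Both questions arise in the spherical wedge billiard (SWB) of Tyc and Cidlinsk\'y~\cite{TC}, where a particle follows geodesics on a closed surface made of a spherical lune of angle $\Phi\in(0,\pi)$ and two flat half-disks. For $\Phi$ near $\pi$ they saw numerically that ellipses appear to fill phase space, in a pattern resembling a Talbot carpet, and they derived approximate equations for one sequence of these ellipses. They also conjectured that stable periodic orbits merge at the equatorial orbit for a dense set of $\Phi\in(\pi/2,\pi)$, and reported that the process repeats at higher orders.

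Here we prove an explicit lower bound for the area of the carpet, the merger conjecture, and its extension to all elliptic orbits. The closest area result known to us is that of Lowenstein and Vivaldi~\cite{LV}, who found a positive limiting area for a family of islands of a piecewise rotation. Related packings occur in the sawtooth map and a kicked linear top~\cite{Ashwin,Scott}. Those maps are piecewise isometries, so their elliptic orbits automatically carry islands. The SWB is nonlinear, and we need invariant curves around orbits whose periods diverge. All proofs are in the Supplemental Material below.

As in~\cite{TC}, we unfold the half-disks into one disk and label a chord by the polar angle $\vartheta$ of its entry point and its angle $\omega\in(-\pi/2,\pi/2)$ with the radius. We put
\begin{equation}
 \xi=\vartheta-\omega,\quad \psi=\vartheta-2\omega,\quad \eps=\pi-\Phi .
\end{equation}
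Regard $(\psi,\omega)$ as longitude and latitude of the unit vector $(X,Y,Z)=(\cos\omega\cos\psi,\cos\omega\sin\psi,\sin\omega)$. For $0<\psi<\pi$, Eqs.~(1)--(2) of~\cite{TC} say that the Poincar\'e map is $M=TK$, where
\begin{align}
 K(X,Y,Z)&=(cX+sZ,\;Y,\;cZ-sX),\label{K}\\
 T(\psi,\omega)&=(\psi-2\omega,\;\omega),\label{T}
\end{align}
with $c=\cos\eps$ and $s=\sin\eps$. The map commutes with $\psi\mapsto\psi+\pi$ and preserves the measure $\cos\omega\,\dd\psi\,\dd\omega$. It is discontinuous on the lines $\sin\psi=0$, where the particle hits a pole. Periodic orbits are always understood to avoid these lines.

An orbit of least period $n$ is elliptic if $|\tr DM^n|<2$ and hyperbolic if $|\tr DM^n|>2$. An \emph{island} is a closed topological disk around an elliptic periodic point which is mapped onto itself by a power of $M$, and whose iterates never meet the discontinuity.

We begin with $\Phi$ close to $\pi$. To a reduced fraction $p/q\in(-1,1)$ we assign
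\begin{equation}
 \omega_0=\frac{\pi p}{2q},\qquad x=q\sqrt{\frac\eps\pi}.
 \label{scaling}
\end{equation}

\begin{theorem}\label{carpet}
Let $\eps\to0^+$.

(a) For each fixed $p/q$ there is a chain of $2q$ islands whose centers tend to $\psi=(l+\frac12)\pi/q$, $\omega=\omega_0$, with integer $l$. If $\chi$ is the displacement in $\psi$, their asymptotic shape is
\begin{equation}
 (\omega-\omega_0)^2\le\eps\,\frac{\cos\chi-\cos(\pi/2q)}{q\sin(\pi/2q)} .
 \label{oval}
\end{equation}

(b) Let $p/q$ tend to an irrational number, and let $x$ tend to a point of $(0,\pi/2)$ other than $\pi/4$ and $\pi/3$. Then there is a chain of $2q$ disjoint islands at $\omega=\omega_0+o(\sqrt\eps)$, asymptotic to ellipses with semiaxes
\begin{equation}
 A_\psi=\tfrac12\sqrt{\pi\eps}\,\cot x,\qquad A_\omega=\tfrac12\,\eps\cot x .
 \label{axes}
\end{equation}

(c) In any fixed band $\omega_1<\omega<\omega_2$, including the whole phase space, the fraction $\mathcal F(\eps)$ of the invariant measure covered by islands satisfies
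\begin{equation}
 \liminf_{\eps\to0}\mathcal F(\eps)\ge3\ln2-\frac{\pi^2}{8}=0.8457\ldots
 \label{area}
\end{equation}
\end{theorem}

Here ``asymptotic'' means that each island lies between the dilations of the stated shape by factors $1\pm o(1)$.

For $p=1$, small oscillations in the ovals~(\ref{oval}) have the axis ratio $\sqrt{\eps/[2q\sin(\pi/2q)]}$ found in~\cite{TC}. A fixed chain has area of order $\sqrt\eps$, so no finite number of chains accounts for the filling. The bound~(\ref{area}) comes from the roughly $1/\eps$ chains with periods of order $\eps^{-1/2}$. Their size is set by the distance from the periodic orbit to the discontinuity. We compute it by following the gap between two neighboring points of the orbit, which oscillates harmonically and is kicked once per period, when the two points pass on opposite sides of a pole. This gives the factor $\cot x$, independently of the numerator $p$.

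Next we turn to the equatorial fixed point $\Gamma$, at $(\xi,\omega)=(\pi/2,0)$. For $\Phi\in(\pi/2,\pi)$ it is elliptic, with rotation angle $\gamma=\arccos(-\cos\Phi-\sin\Phi)$~\cite{TC}. This angle equals $2\pi p/q$ at
\begin{equation}
 \Phi_{pq}=\frac{3\pi}4+\arcsin\frac{\cos(2\pi p/q)}{\sqrt2}.
\end{equation}
If $\Phi\ne3\pi/4$ and $\omega$ oscillates with a small amplitude $r$, the rotation angle changes at leading order by $\beta r^2$, where
\begin{equation}
 \beta=-\frac{3\sin\Phi-2\cos\Phi}{8\sqrt{-\sin2\Phi}}<0 .
 \label{beta}
\end{equation}
This is the coefficient of the spherical aberration described qualitatively in~\cite{TC}.

\begin{theorem}\label{gamma}
Let $p/q\in(0,1/2)$ be any reduced fraction. There is a neighborhood of $\Gamma$ in which the following holds for all $\Phi$ close to $\Phi_{pq}$. If $\Phi\ge\Phi_{pq}$, the only fixed point of $M^q$ is $\Gamma$. If $\Phi<\Phi_{pq}$, the other fixed points form a nonempty finite set of points of period $q$, alternately elliptic and hyperbolic along a curve around $\Gamma$. They merge at $\Gamma$ as $\Phi\to\Phi_{pq}$, and for $q\ne4$ their amplitude obeys
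\begin{equation}
 r^2\sim\frac{8(\sin\Phi-\cos\Phi)}{3\sin\Phi-2\cos\Phi}\,(\Phi_{pq}-\Phi).
 \label{radius}
\end{equation}
\end{theorem}

The values $\Phi_{pq}$ are dense in $(\pi/2,\pi)$, so this proves the conjecture of~\cite{TC}. The sign of $\beta$ alone would not suffice. In an integrable system the same twist produces a whole curve of periodic points, none of them elliptic. We exclude this, and every other persistent degeneracy, for all periods at once.

\begin{theorem}\label{periodic}
(a) For every $\Phi\in(0,\pi)$ and $n\ge1$, the map $M^n$ has finitely many fixed points.

(b) If $\cos\Phi$ is transcendental, so is $\tr DM^n$ at each of them.

(c) For each $n$, a fixed point with $\tr DM^n=2$ exists for only finitely many $\Phi$.
\end{theorem}

The proof passes algebraically to the unphysical limit $1/\sin\Phi=0$, where successive chords decouple and every periodic orbit is infinitely unstable. It combines the anti-integrable limit of Aubry and Abramovici~\cite{AA} with non-Archimedean estimates of the kind used for H\'enon maps~\cite{ADP}; see~\cite{Dujardin} for a related use of the H\'enon horseshoe.

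The same tools show that every elliptic orbit is a source of further ones. By a \emph{branch} we mean an elliptic periodic orbit that depends analytically on $\Phi$ in an open interval. Every elliptic orbit lies on a branch, by the implicit function theorem.

\begin{theorem}\label{hierarchy}
(a) Every branch has a dense set of parameters at which elliptic and hyperbolic orbits of a multiple period merge with it.

(b) Let $\cos\Phi$ be transcendental. Then elliptic orbits exist. Each of them is surrounded by arbitrarily small invariant curves, hence is Lyapunov stable, and is a limit of other elliptic orbits that wind around it.
\end{theorem}

Both statements apply again to the new elliptic orbits, so they can be iterated without end. Part (a) is the fractal bifurcation pattern reported in~\cite{TC}. Part (b) gives islands of all orders without varying the parameter. It covers all but countably many angles, including $\Phi=1$, $2$ and $3$ radians by Lindemann's theorem. It also covers arbitrarily thin wedges, whose phase portraits look mostly chaotic.

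In summary, islands occupy more than $84\%$ of the phase space of the SWB for all $\Phi$ sufficiently close to $\pi$, and mergers are dense along every elliptic branch. We do not claim that~(\ref{area}) is sharp, since it counts only the chains with $x<\pi/2$. How much of the remainder is regular, and whether chaotic orbits occupy a set of positive measure, is left open.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\large Supplemental Material}\end{center}

We use two classical theorems.

\emph{Birkhoff normal form}~\cite{SM}. Let an analytic area-preserving map have a fixed point with multipliers $e^{\pm i\gamma}$, where $\gamma$ is real and $e^{ik\gamma}\ne1$ for $1\le k\le2m+2$. In a suitable complex coordinate $w$, with area form a constant multiple of the standard one, it reads
\begin{equation}
 w'=w\exp i\bigl(\gamma+\beta_1|w|^2+\dots+\beta_m|w|^{2m}\bigr)+O(|w|^{2m+2}).
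 \label{BNF}
\end{equation}
The coordinate can be chosen to depend continuously on the map and analytically on parameters. The $\beta_j$ are obtained from finitely many Taylor coefficients of the map and the area form by rational operations and square roots.

\emph{Moser's small twist theorem}~\cite{Moser,SM}. Let $\Omega$ be real analytic with $\dd\Omega/\dd J\ne0$ on a closed interval. Consider a real analytic map of the corresponding annulus,
\begin{equation}
 \theta'=\theta+\alpha+t\,[\Omega(J)+R_1(\theta,J)],\qquad J'=J+tR_2(\theta,J),\qquad 0<t\le1,
 \label{twist}
\end{equation}
under which every closed curve around the annulus meets its image. If $R_1,R_2$ are small enough on a fixed complex neighborhood of the annulus, there is an invariant curve around the annulus. The threshold is independent of $t$ and $\alpha$. In our applications the intersection property holds because the map preserves area on a disk and fixes a point inside the annulus.

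\section{Islands for $\Phi$ close to $\pi$}

\subsection{The map near a resonance}

Keep $\omega_0$ in a compact subset of $(-\pi/2,\pi/2)$ and put $P=(\sin\omega-\sin\omega_0)/(\sqrt\eps\cos\omega_0)$, so that $\omega=\omega_0+\sqrt\eps P+O(\eps)$. Treat $\psi$ as a real variable, with $K$ changing it by $O(\eps)$. Let $\hat M=TK$ be the analytic continuation of $M$ beyond the strip $0<\psi<\pi$. It preserves $\dd\psi\,\dd P$, and Eqs.~(\ref{K})--(\ref{T}) give
\begin{equation}
 \hat M(\psi,P)=(\psi-\pi p/q,\,P)+\sqrt\eps\,(-2P,\,-\cos\psi)+O(\eps),
 \label{Mhat}
\end{equation}
uniformly on bounded subsets of $\mathbb C^2$.

Let $l_j\in\{0,\dots,q-1\}$ be the residue of $-jp$ modulo $q$, and let $\psi_j^0=(l_j+\frac12)\pi/q$. At step $j$ we use the coordinate $\chi=\psi-\psi^0_j$ and the map
\begin{equation}
 f_j(\chi,P)=\hat M(\psi_j^0+\chi,P)-(\psi_j^0-\pi p/q,\,0)
 =(\chi,P)+\sqrt\eps\,\bigl(-2P,\,-\cos(\psi^0_j+\chi)\bigr)+O(\eps).
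 \label{fj}
\end{equation}
It represents the true map $M$, modulo $\pi$, as long as $0<\psi_j^0+\chi<\pi$. Write $F_j=f_{j-1}\circ\dots\circ f_0$ and $F=F_q$. We will compare these maps with the flow of the pendulum field $V_\lambda=(-2P,\lambda\sin\chi)$, which conserves $P^2-\lambda\cos\chi$.

\subsection{Fixed fractions: Theorem~\ref{carpet}(a)}

Over one period, $\sum_j\cos\psi_j^0=0$ and $\sum_j\sin\psi_j^0=1/\sin(\pi/2q)$. Hence
\[
 F=\id+hV_\lambda+O(h^2),\qquad h=q\sqrt\eps,\qquad \lambda=\frac1{q\sin(\pi/2q)}.
\]
The implicit function theorem, applied to $(F-\id)/h$, gives a fixed point within $O(h)$ of the origin. It is elliptic, since $2-\tr DF=\det(DF-1)=2\lambda h^2+O(h^3)$.

Take any annulus of pendulum oscillations with amplitudes below $\pi/2q$. The pendulum frequency has nonzero derivative with respect to the action. In action--angle variables $F$ therefore has the form~(\ref{twist}) with $t=h$ and $R_{1,2}=O(h)$, and it has an invariant curve for small $\eps$. Because $F_j=\id+O(h)$, all images of the enclosed disk stay in $|\chi|<\pi/2q$, where the $f_j$ represent $M$. This gives $q$ islands modulo $\pi$, and $2q$ in all. Letting the annulus approach the amplitude $\pi/2q$ sufficiently slowly as $\eps\to0$ proves~(\ref{oval}).

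\subsection{Long periods: Theorem~\ref{carpet}(b)}

\emph{Averaging.} Fix $N$. Since $p/q$ has an irrational limit, any $N$ consecutive angles $\psi_j^0$ lie within $o(1)$, modulo $\pi$, of an orbit segment of a fixed irrational rotation. Their discrepancy is thus at most $d_N+o(1)$, uniformly in the starting index, where $d_N\to0$ by Weyl's theorem. The function $-\cos(\psi+\chi)$ of $\psi\in[0,\pi)$ has bounded variation and mean $(2/\pi)\sin\chi$. By Koksma's inequality, any $N$ consecutive maps~(\ref{fj}) compose to
\[
 \id+N\sqrt\eps\,[V_{2/\pi}+O(d_N)+o(1)].
\]
Let $\phi^t$ be the flow of $V_{2/\pi}$. There are at most $q/N$ such blocks and the total time $q\sqrt\eps$ is bounded. By Gronwall's inequality, the accumulated deviation from the flow is $O(d_N)+o(1)$. As $N$ is arbitrary,
\begin{equation}
 \max_{0\le j\le q}\|F_j-\phi^{j\sqrt\eps}\|\to0
 \label{average}
\end{equation}
on a fixed small complex ball around the origin. By Cauchy's estimates the same holds for derivatives on a smaller ball.

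Identify the real vector $(\chi,P)$ with the complex number $\chi+i\sqrt\pi P$. Then $D\phi^{j\sqrt\eps}(0)$ is multiplication by $e^{2ixj/q}$. The limit of $e^{2ix}$ is not $\pm1$, so $F$ has exactly one fixed point $Q$ in a small fixed ball, and $Q$ is elliptic. By~(\ref{average}), $F_j(Q)\to0$ uniformly in $j$. We must still locate this orbit relative to the discontinuity, with precision $o(\sqrt\eps)$.

\emph{Gaps.} Define the points $Q_{l_j}=(\psi_j^0,0)+F_j(Q)$ of the $(\psi,P)$ plane, and extend them to all integers $l$ by $Q_{l+q}=Q_l+(\pi,0)$. Then
\begin{equation}
 \hat MQ_l=Q_{l-p}\qquad(0\le l<q).
 \label{orbit}
\end{equation}
Let $G_j=Q_{l_j}-Q_{l_j-1}$, regarded as a complex number, so that $G_q=G_0$.

For $1\le j<q$ we have $l_j\ne0$. Equation~(\ref{orbit}) then applies to both ends of the gap $G_j$, and both are moved by the same map $f_j$. Hence the ends of $G_1$ are carried to those of $G_j$ by $F_j\circ f_0^{-1}$. They lie within $o(1)$ of the origin, so~(\ref{average}) gives, uniformly in $j$,
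\[
 G_j=e^{2ixj/q}G_1+o(|G_1|)\qquad(1\le j\le q).
\]
At $j=0$ we have instead $G_1=\hat MQ_0-\hat MQ_{q-1}+(\pi,0)$. Since $Q_0\to(0,0)$ and $Q_{q-1}\to(\pi,0)$, Eq.~(\ref{Mhat}) yields
\[
 G_1=G_0-2i\sqrt{\pi\eps}+o(\sqrt\eps).
\]
Solving these two relations together with $G_q=G_0$, we find
\begin{equation}
 G_j=\sqrt{\pi\eps}\left[\frac{e^{ix(2j/q-1)}}{\sin x}+o(1)\right]\qquad(1\le j\le q).
 \label{gaps}
\end{equation}
The limit of $x$ is below $\pi/2$, so $\mathrm{Re}\,G_j\ge(2-o(1))A_\psi>0$ for every $j$, and $\mathrm{Re}\,G_0\sim2A_\psi$. In particular, $\psi(Q_l)$ increases with $l$.

\emph{Symmetry.} The reflection $S(\psi,\omega)=(\pi-\psi,\omega)$ satisfies $SKS=K^{-1}$ and $STS=T^{-1}$. Put $\tilde Q_l=ST^{-1}Q_{q-1-l-p}$, so that $\tilde Q_{l+q}=\tilde Q_l+(\pi,0)$. For $0\le l<q$, Eq.~(\ref{orbit}) gives $\tilde Q_l=SKQ_{q-1-l}$, and therefore
\[
 \hat M\tilde Q_l=TSQ_{q-1-l}=ST^{-1}Q_{q-1-l}=\tilde Q_{l-p}.
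\]
Thus $\tilde Q_0$ also defines a fixed point of $F$ tending to the origin. By uniqueness, $Q_0=SKQ_{q-1}$. It follows that the numbers $\psi(Q_0)$ and $\pi-\psi(Q_{q-1})$ differ by $O(\eps)$. Their sum is $\mathrm{Re}\,G_0$, so each is asymptotic to $A_\psi$. Consequently $Q_0,\dots,Q_{q-1}$ all lie in the strip $0<\psi<\pi$, at distance at least $(1-o(1))A_\psi$ from its edges.

\emph{Invariant curves.} By the assumptions on $x$, the limit of $e^{2ikx}$ differs from $1$ for $1\le k\le4$. By~(\ref{average}), the normal form~(\ref{BNF}) of $F$ at $Q$ with $m=1$ converges to that of the pendulum map, with a uniform remainder. The coordinate $w$ agrees with the displacement from $Q$ up to a relative error $o(1)$ at distances $O(\sqrt\eps)$. The pendulum map rotates by $2x(1-|w|^2/16+\dots)$, so $\beta_1=-x/8+o(1)$ stays away from zero.

With $|w|^2=\eps J$, the map $F$ has the form~(\ref{twist}) with $t=\eps$ and $R_{1,2}=o(1)$. For each small $\eta>0$ it therefore eventually has an invariant curve in
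\[
 (1-2\eta)A_\psi<|w|<(1-\eta)A_\psi .
\]
On the enclosed disk, each $F_j$ is a rigid motion up to an error $o(\sqrt\eps)$. The $q$ images thus lie inside $0<\psi<\pi$, so they are islands of $M$. They are disjoint by~(\ref{gaps}), and their translates by $\pi$ give $q$ more. Finally let $\eta\to0$ sufficiently slowly. The disk $|w|\le A_\psi$ has semiaxis $\sqrt{\eps/\pi}\,A_\psi=A_\omega$ in the $\omega$ direction, which proves~(\ref{axes}).

\subsection{Total area: Theorem~\ref{carpet}(c)}

Lift $M$ to $\psi\in\mathbb R$ so that the passage over the lune preserves each strip between discontinuity lines. On the chain labeled $p/q$, the mean advance of $\psi$ per step is $-\pi p/q$. Let $m_\eps(p/q)$ be the measure of the part of the band covered by the interiors of all islands with this mean advance. Different fractions give disjoint sets.

Fix $\eta>0$. By part (b), almost every point of the rectangle $(\omega_1,\omega_2)\times(0,\pi/2)$ has a neighborhood such that
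\begin{equation}
 m_\eps(p/q)\ge(1-\eta)\,2q\,\pi A_\psi A_\omega\cos\omega_0
 =(1-\eta)\,\frac{\pi^2}{2}\,\eps\,x\cot^2x\,\cos\omega_0
 \label{chain}
\end{equation}
for all small $\eps$ and all fractions with $(\omega_0,x)$ in that neighborhood. Otherwise some sequence converging to the point would contradict (b). Finitely many of these neighborhoods form an open set $U$ that omits an arbitrarily small area of the rectangle, and~(\ref{chain}) holds throughout $U$ for small $\eps$.

Coprime pairs have density $6/\pi^2$ in the plane, and~(\ref{scaling}) gives $\dd p\,\dd q=(2x/\eps)\,\dd x\,\dd\omega_0$. Summing~(\ref{chain}) over $U$, letting $\eps\to0$, and then enlarging $U$ and letting $\eta\to0$, we obtain
\[
 \liminf_{\eps\to0}\sum_{p/q}m_\eps(p/q)\ge6\int_0^{\pi/2}x^2\cot^2x\,\dd x\int_{\omega_1}^{\omega_2}\cos\omega\,\dd\omega .
\]
The band has measure $2\pi\int\cos\omega\,\dd\omega$. Integration by parts gives $\int_0^{\pi/2}x^2\sin^{-2}x\,\dd x=2\int_0^{\pi/2}x\cot x\,\dd x=\pi\ln2$. Hence
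\[
 \liminf_{\eps\to0}\mathcal F(\eps)\ge\frac3\pi\int_0^{\pi/2}x^2\cot^2x\,\dd x
 =\frac3\pi\left(\pi\ln2-\frac{\pi^3}{24}\right)=3\ln2-\frac{\pi^2}8 .
\]

\section{Periodic orbits for arbitrary $\Phi$}

\subsection{Polynomial equations: Theorem~\ref{periodic}(a)}

Put $a=1/\sin\Phi$ and $b=\cot\Phi$, so that $b^2=a^2-1$. Along an orbit let $z_k=\sin\omega_k$ and $\rho_k=\cos\omega_k$, and represent $\vartheta_k,\psi_k$ modulo $\pi$ by angles in $(0,\pi)$. Then $\psi_k=\vartheta_k-2\omega_k+\pi n_k$ with an integer $n_k$; let $\sigma_k=(-1)^{n_k}$. Set
\[
 u_k=\rho_k\cos\vartheta_k,\qquad v_k=\rho_k\cos\psi_k,\qquad y_k=\rho_k\sin\vartheta_k>0 .
\]
The rotation $K$ sends $(v_k,\rho_k\sin\psi_k,z_k)$ to $(u_{k+1},y_{k+1},z_{k+1})$. Thus $\rho_k\sin\psi_k=y_{k+1}$ and
\begin{equation}
 u_k=az_{k-1}+bz_k,\qquad v_k=-az_{k+1}-bz_k,\qquad
 \rho_k^2=1-z_k^2=u_k^2+y_k^2=v_k^2+y_{k+1}^2 .
 \label{P1}
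\end{equation}
The identities $e^{i(\vartheta_k-\omega_k)}=\sigma_ke^{i(\psi_k+\omega_k)}$ and $\cos(\vartheta_k-\psi_k)=\sigma_k\cos2\omega_k$ give
\begin{gather}
 u_k\rho_k+y_kz_k=\sigma_k(v_k\rho_k-y_{k+1}z_k),\qquad
 y_k\rho_k-u_kz_k=\sigma_k(y_{k+1}\rho_k+v_kz_k),\label{P2}\\
 u_kv_k+y_ky_{k+1}=\sigma_k(1-z_k^2)(1-2z_k^2).\label{P3}
\end{gather}
A fixed point of $M^n$ gives a solution with $k\in\mathbb Z/n\mathbb Z$, and the solution determines the point up to the shift by $\pi$.

These equations make sense in any field. Recall that an absolute value $\|\cdot\|$ is non-Archimedean if $\|f+g\|\le\max(\|f\|,\|g\|)$, and that such an absolute value extends to every larger field.

\begin{lemma}\label{bound}
Consider a periodic solution of (\ref{P1})--(\ref{P3}) in a field of characteristic zero. For any non-Archimedean absolute value that is trivial on $\mathbb Q$ and has $\|a\|,\|b\|\le1$, all coordinates of the solution have absolute value at most $1$. Moreover, all coordinates are algebraic over $\mathbb Q(a,b)$.
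\end{lemma}

\emph{Proof.} Suppose that $R=\max_j\|z_j\|=\|z_k\|>1$. By~(\ref{P1}), $u_k,v_k,y_k,y_{k+1}$ have absolute value at most $R$. The left side of~(\ref{P3}) then has absolute value at most $R^2$, while the right side has $R^4$. So $R\le1$, and~(\ref{P1}) bounds the other coordinates. If a coordinate $\zeta$ were transcendental over $\mathbb Q(a,b)$, an extension of the absolute value $2^{\deg_\zeta}$ on $\mathbb Q(a,b)(\zeta)$ would violate this bound. $\square$

For fixed $\Phi$ and signs $\sigma_k$, the complex solutions thus form a countable algebraic set. Such a set is finite, which proves part (a).

\subsection{Traces: Theorem~\ref{periodic}(b,c)}

Differentiating the definitions of $u_k$ and $v_k$ gives
\[
 \delta\vartheta_k=-\frac{\delta u_k}{y_k}-\frac{z_k\cot\vartheta_k}{\rho_k^2}\,\delta z_k,\qquad
 \delta\psi_k=-\frac{\delta v_k}{y_{k+1}}-\frac{z_k\cot\psi_k}{\rho_k^2}\,\delta z_k .
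\]
We also have $\delta\vartheta_k-\delta\psi_k=2\delta z_k/\rho_k$ and $\cot\vartheta_k-\cot\psi_k=-2\sigma_kz_k\rho_k^3/(y_ky_{k+1})$. The linearized dynamics is therefore
\begin{equation}
 \frac a{y_k}\delta z_{k-1}+\frac{E_k}{\rho_k}\delta z_k+\frac a{y_{k+1}}\delta z_{k+1}=0,\qquad
 E_k=2+b\rho_k\Bigl(\frac1{y_k}+\frac1{y_{k+1}}\Bigr)-\frac{2\sigma_kz_k^2\rho_k^2}{y_ky_{k+1}} .
 \label{Jacobi}
\end{equation}
Two consecutive $z$'s are local coordinates, since $\partial z_{k+1}/\partial\psi_k=sy_{k+1}\ne0$. Hence $\tr DM^n$ is the trace of the ordered product of the matrices
\begin{equation}
 \begin{pmatrix}t_k&-y_{k+1}/y_k\\1&0\end{pmatrix},\qquad t_k=-\frac{y_{k+1}E_k}{a\rho_k}.
 \label{transfer}
\end{equation}

Let $\cos\Phi$, and hence $a$, be transcendental. The order of vanishing at $a=0$ defines a non-Archimedean absolute value on $\overline{\mathbb Q}(a)$, which we extend to $\mathbb C$. Then $\|a\|<1$, $\|b\|=1$, and every nonzero algebraic number has absolute value $1$. By Lemma~\ref{bound} we may reduce the orbit modulo the elements of absolute value less than $1$. The residue field has characteristic zero, and in it $a=0$ and $b^2=-1$.

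Drop the index $k$ and write $\tilde y=y_{k+1}$. Equations~(\ref{P1})--(\ref{P2}) reduce to $u=bz=-v$, $y^2=\tilde y^2=1$ and
\[
 z\,[(1+\sigma)b\rho+y+\sigma\tilde y]=0,\qquad \rho\,(y-\sigma\tilde y)=(1-\sigma)bz^2 .
\]
There are three cases.
\begin{itemize}
\item If $\tilde y=-y$, then $z\rho=0$ for either sign $\sigma$, and $E=2$.
\item If $\tilde y=y$ and $\sigma=1$, then either $z=0$, $\rho=\pm1$ and $E=2\pm2b$, or else $\rho=by$, $z^2=2$ and $E=4$.
\item If $\tilde y=y$ and $\sigma=-1$, then $\rho y=bz^2$. Thus $z^4-z^2+1=0$, $z^6=-1$ and $E=4-2z^2$.
\end{itemize}
In every case the residue of $E$ is nonzero. So $\|E_k\|=\|y_k\|=1$ and $\|t_k\|>1$ for all $k$. In the trace of the product of~(\ref{transfer}), the term $\prod_kt_k$ has strictly larger absolute value than every other term. Hence $\|\tr DM^n\|>1$, and the trace is not algebraic. This proves (b).

For fixed $n$, consider the values of $\cos\Phi$ that admit a real solution with $y_k,\rho_k>0$ and trace $2$. By the Tarski--Seidenberg theorem they form a finite union of points and intervals. We have just shown that they are all algebraic, so there are no intervals. This proves (c).

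\section{Mergers of fixed points}

\subsection{Two local lemmas}

Let $F$ be analytic and area-preserving near a fixed point, and let $(\theta,r)$ be polar coordinates in any analytic chart centered there. Write $F^q(\theta,r)=(\theta_q,r_q)$, with the angle lifted to $\mathbb R$. The first lemma is the classical argument of Birkhoff~\cite{SM}.

\begin{lemma}\label{alternate}
Suppose that $\theta_q=\theta+2\pi p$ on a closed curve $r=r(\theta)$ along which $\partial\theta_q/\partial r\ne0$. Suppose also that every fixed point of $F^q$ on this curve has trace greater than $-2$ and different from $2$. Then these fixed points form a nonempty finite set and are alternately elliptic and hyperbolic.
\end{lemma}

\emph{Proof.} The fixed points are the zeros of $g(\theta)=r_q-r$ on the curve. The curve and its image enclose equal areas, so $g$ has a zero. Write $DF^q=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ in the coordinates $(\theta,r)$. Along the curve $\dd r/\dd\theta=(1-A)/B$. At a fixed point $AD-BC=1$, so
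\[
 \frac{\dd g}{\dd\theta}=C+\frac{(D-1)(1-A)}B=\frac{\tr DF^q-2}{B}.
\]
All zeros are therefore simple. The sign of $\dd g/\dd\theta$ alternates from one to the next, while that of $B$ is constant. $\square$

\begin{lemma}\label{merge}
Let $F$ be the return map of a branch of the SWB, with rotation angle $\gamma(\Phi)$. Suppose that at $\Phi_*$ we have $\gamma=2\pi p/q$, with $p/q$ reduced, and $\dd\gamma/\dd\Phi\ne0$. Suppose that, in a chart depending analytically on $\Phi$,
\[
 \theta'=\theta+\gamma+\beta(\theta,\Phi)\,r^{2m}+O(r^{2m+1}),\qquad r'=r+O(r^{2m+1}),
\]
where $\beta$ has no zeros. Put $\mu=\gamma-2\pi p/q$ and take $\Phi$ close to $\Phi_*$. In a fixed punctured neighborhood of the origin, $F^q$ has no fixed point if $\mu\beta\ge0$. If $\mu\beta<0$, its fixed points there have period $q$ and are as in Lemma~\ref{alternate}, on a curve that shrinks to the origin as $\mu\to0$. If $\beta$ is independent of $\theta$, then $r^{2m}\sim-\mu/\beta$ on this curve.
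\end{lemma}

\emph{Proof.} We have
\[
 \theta_q-\theta-2\pi p=q\mu+r^{2m}\sum_{j=0}^{q-1}\beta(\theta+j\gamma,\Phi)+O(r^{2m+1}).
\]
This quantity is small, so it must vanish at a fixed point of $F^q$. For small $r>0$ its $r$-derivative has the sign of $\beta$. It thus has no zero if $\mu\beta\ge0$, and otherwise exactly one zero $r(\theta)$ on each ray, of order $|\mu|^{1/2m}$ and with the stated asymptotics.

In Cartesian coordinates $DF^q$ tends to the identity on this curve, so the traces at fixed points tend to $2$. By Theorem~\ref{periodic}(c), they differ from $2$ for all $\Phi\ne\Phi_*$ close to $\Phi_*$. Lemma~\ref{alternate} applies, and the least period is $q$ because $p$ and $q$ are coprime. $\square$

\subsection{The equatorial orbit: Theorem~\ref{gamma}}

Near $\Gamma$ we have $v_k-u_k=2\rho_kz_k\sin\xi_k$ and $v_k+u_k=2\rho_k^2\cos\xi_k$. By~(\ref{P1}),
\[
 z_{k+1}+z_{k-1}=2cz_k-2s\rho_kz_k\sin\xi_k,\qquad z_{k-1}-z_{k+1}=2s\rho_k^2\cos\xi_k .
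\]
We eliminate $\xi_k\approx\pi/2$ and use $\cos\gamma=c-s$. Up to terms of fifth order,
\[
 z_{k+1}-2z_k\cos\gamma+z_{k-1}=N_k,\qquad N_k=sz_k^3+\frac{z_k(z_{k+1}-z_{k-1})^2}{4s}.
\]
In the coordinate $w=re^{i\theta}=z_k+i(z_{k-1}-z_k\cos\gamma)/\sin\gamma$, this reads $w'=e^{i\gamma}(w-iN_k/\sin\gamma)$. Since $\sin^2\gamma=2cs$, the cubic part of $N_k$ is
\[
 r^3(s\cos^3\theta+2c\cos\theta\sin^2\theta)=\tfrac14r^3\,[(3s+2c)\cos\theta+(s-2c)\cos3\theta].
\]
As $e^{2i\gamma}\ne1$, a cubic change of coordinate removes the monomials $w^3$ and $w\bar w^2$, leaving
\begin{equation}
 w'=e^{i\gamma}\Bigl[w-\frac{i}{8\sin\gamma}\bigl((3s+2c)|w|^2w+(s-2c)\bar w^3\bigr)\Bigr]+O(|w|^5).
\end{equation}

If $\gamma\ne\pi/2$, the term $\bar w^3$ can be removed as well. We get $\beta=-(3s+2c)/(8\sin\gamma)$, which is~(\ref{beta}). This includes $q=3$, because there are no quadratic terms. If $\gamma=\pi/2$, that is $q=4$, then $c=s$ and the angular coefficient is $\beta(\theta)=-s(5-\cos4\theta)/8$, again negative.

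Finally, $\dd\gamma/\dd\Phi=-(s+c)/\sin\gamma<0$. Lemma~\ref{merge} with $m=1$ now gives Theorem~\ref{gamma}, and $r^2\sim-\mu/\beta$ is Eq.~(\ref{radius}).

\subsection{Arbitrary branches: Theorem~\ref{hierarchy}(a)}

Let $F$ be the return map of a branch. Its trace is algebraic when $\cos\Phi$ is rational, by Lemma~\ref{bound}, and transcendental when $\cos\Phi$ is transcendental. So the analytic function $\gamma(\Phi)$ is not constant. The coefficients $\beta_j(\Phi)$ in~(\ref{BNF}) are then meromorphic along the branch.

We claim that they do not all vanish identically. The argument reduces this to the known fact that a Hamiltonian center with a homogeneous nonlinearity is not isochronous~\cite{CD}, whose short proof we include.

Suppose that all $\beta_j$ vanish identically. Choose a parameter where $\gamma=2\pi p/q$ and $\dd\gamma/\dd\Phi\ne0$, and use $\nu=q\gamma-2\pi p$ as a local parameter. Take canonical coordinates, analytic in $\nu$, in which the linear part of $F$ is a rotation, and let $I=r^2/2$. At $\nu=0$, the map $F^q$ acts unipotently on Taylor polynomials of any fixed degree, so this action has a logarithm analytic in $\nu$. Up to any prescribed order, $F^q$ is therefore the time-one map of a Hamiltonian
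\[
 H=\nu I+\sum_{j\ge3}H_j(\nu),
\]
with $H_j$ homogeneous of degree $j$ in the coordinates and analytic in $\nu$. By Theorem~\ref{periodic}(a), $F^q$ is not the identity at $\nu=0$. So there is a least $d\ge3$ with $H_d(0)=I^{d/2}g(\theta)\not\equiv0$. We keep the terms up to degree $2d-2$.

Set $\nu=\delta^{d-2}$, scale the coordinates by $\delta$, and divide $H$ by $\nu\delta^2$. The term of degree $j$ becomes $\delta^{j-2}H_j(\nu)/\nu$, which tends to zero with $\delta$ unless $j=d$. The rescaled Hamiltonians thus converge to $I+I^{d/2}g(\theta)$. By assumption, their normal form up to degree $2d-2$ is just $I$ whenever $\gamma/\pi$ is irrational. By continuity the same holds for the limit. The area inside its level curve of small energy $\mathcal E$ must then be $2\pi\mathcal E+o(\mathcal E^{d-1})$.

Solving $I+I^{d/2}g=\mathcal E$ for $I$ and averaging over $\theta$ shows, however, that this area is
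\[
 2\pi\Bigl[\mathcal E-\langle g\rangle\,\mathcal E^{d/2}+\frac d2\langle g^2\rangle\,\mathcal E^{d-1}\Bigr]+o(\mathcal E^{d-1}).
\]
Since $d/2<d-1$ and $\langle g^2\rangle>0$, this is a contradiction, and the claim follows.

Let $\beta_m$ be the first coefficient that is not identically zero. Lemma~\ref{merge} applies at every parameter where $\gamma=2\pi p/q$ with reduced denominator $q>2m+2$, apart from the isolated zeros of $\beta_m$ and $\dd\gamma/\dd\Phi$. These parameters are dense, which proves part (a).

\subsection{Fixed angle: Theorem~\ref{hierarchy}(b)}

Let $\cos\Phi_0$ be transcendental. If $\Phi_0>\pi/2$, the point $\Gamma$ is elliptic. If $\Phi_0<\pi/2$, take the period-2 orbit of~\cite{TC}, which has $\xi=\pi/2$, $\rho=\tan(\Phi_0/2)$, $y=\rho^2$ and $\sigma=1$. Equation~(\ref{Jacobi}) becomes $\delta z_{k+1}+\delta z_{k-1}=2(2\cos\Phi_0-1)\delta z_k$. The trace is $4(2\cos\Phi_0-1)^2-2\in(-2,2)$, so this orbit is elliptic.

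Now take any elliptic orbit at $\Phi_0$. Its trace is transcendental, so $\gamma/\pi$ is irrational. Continue the orbit to a branch, and let $\beta_m$ be as above. Apply Lemma~\ref{bound} in the field of meromorphic functions of $\Phi$ on the branch. It shows that the coordinates of the orbit are algebraic over $\mathbb Q(\cos\Phi)$. So are the Taylor coefficients of the return map in the coordinates $(z_0,z_1)$, those of the area form $a\,\dd z_0\,\dd z_1/y_1$, and hence $\beta_m$.

The minimal equation of $\beta_m$ has the form $\sum_jC_j(\cos\Phi)\beta_m^j=0$, where the $C_j$ are polynomials with rational coefficients and $C_0\not\equiv0$. If $\beta_m(\Phi_0)$ vanished, then $C_0(\cos\Phi_0)=0$, which is impossible. Thus $\beta_m(\Phi_0)\ne0$.

Put $|w|^{2m}=tJ/|\beta_m|$ with $\frac12\le J\le3$. As $t\to0$, the normal form~(\ref{BNF}) becomes
\[
 \theta'=\theta+\gamma\pm tJ+o(t),\qquad J'=J+o(t),
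\]
uniformly on a complex neighborhood of the annulus. The small twist theorem gives an invariant curve for every small $t$, which proves stability.

Next take $t=2\pi/q$ with $q$ a large prime. On a slightly smaller annulus, $F^q$ is within $o(1)$ of the shear $(\theta+q\gamma\pm2\pi J,\,J)$ in the $C^1$ norm. Choose the integer $p$ so that $q\gamma\pm2\pi J=2\pi p$ has a solution $J\in[1,2]$. The equation $\theta_q=\theta+2\pi p$ then defines a curve as in Lemma~\ref{alternate}. The traces at its fixed points are close to $2$, and they differ from $2$ by Theorem~\ref{periodic}(b). Hence $F$ has elliptic orbits of period $q$ that wind around the given point and converge to it as $q\to\infty$. This completes the proof.

\end{document}
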